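\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{Wakeford's problem in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of monomials of degree $d$ in $n$ variables is \textit{removable} if a linear change of variables makes all of them disappear from the general form of degree $d$. Wakeford asked, over a century ago, which sets are removable.

Fan and Losonczy introduced matchings in groups in order to attack this question, and answered it when every monomial involves every variable.

We prove a criterion of Hall type for arbitrary sets of monomials. It shows that, for each $n$, a single finite and computable list describes the removable sets of all degrees. We then prove that, in each degree $d\ge 11$, matchings characterize the removable sets if and only if $n\le 3$. Finally, when $n$ is unbounded, we show that Wakeford's problem in any fixed degree $d\ge3$ is polynomial-time equivalent to deciding whether a symbolic determinant vanishes. Our main tool is a unique-product property of nonremovable sets, derived from the constant rank theorem.
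\end{abstract}

\section{Introduction}

Let $V$ be the space of complex forms of degree $d$ in the variables $x_1,\dots,x_n$, where $n\ge2$. Given a set $A$ of monomials of degree $d$, let $W\subset V$ be the span of all the other monomials. The set $A$ is \textit{removable} if
$$GL_n(\mathbb{C})\cdot W$$
is Zariski dense in $V$. The problem of determining the removable sets was raised by Wakeford \cite{Wak}.

This problem is the origin of the theory of matchings in groups \cite{FanLos}. In the multiplicative group of Laurent monomials, let
$$D=\{x_j/x_i \mid i\ne j\}.$$
By a \textit{matching} of $A$ we mean an injective map $\varphi:A\rightarrow D$ such that, for each $a\in A$, the product $a\varphi(a)$ is a monomial outside $A$. (Monomials always have nonnegative exponents.) A removable set has a matching, and hence at most $n(n-1)$ elements. Fan and Losonczy obtained the following partial converse.

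\begin{theorem}[\cite{FanLos}]\label{thm:FL}
A set of $n(n-1)$ monomials of degree $d$, each divisible by $x_1\cdots x_n$, is removable.
\end{theorem}

For binary forms, the complete answer was given by Reznick.

\begin{theorem}[\cite{Rez}]\label{thm:Rez}
Let $n=2$ and $d\ge3$. The only nonremovable pairs of monomials are $\{x_1^d,x_1^{d-1}x_2\}$ and $\{x_2^d,x_1x_2^{d-1}\}$.
\end{theorem}

Matchings have since been studied in $\mathbb{Z}^n$ \cite{AFKL}, in abelian groups \cite{Los,AT} and in arbitrary groups \cite{EL}; see \cite{AL} for a recent account. On Wakeford's problem itself, the two theorems above are the most general answers we know of.

Removability amounts to the nonvanishing of a determinant whose terms correspond to matchings. Theorem~\ref{thm:FL} is proved by finding an \textit{acyclic} matching, one whose term cannot be cancelled. For arbitrary sets, cancellation does occur. Moreover, the coefficients of the terms are products of exponents, so that removability could a priori be a complicated Diophantine condition on these exponents.

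\medskip

In Section~\ref{secM} we treat arbitrary sets of monomials and prove three theorems. The first is a necessary and sufficient condition for removability from which all large exponents have disappeared (Theorem~\ref{thm:main}). It contains Theorem~\ref{thm:FL}, and it shows that \textit{Wakeford's problem has a finite answer for each $n$, valid in all degrees at once}. The second states that, in degree $d\ge11$, matchings give this answer exactly when $n\le3$ (Theorem~\ref{thm:match}). The third shows that an efficient answer uniform in $n$, even for cubics, would solve Edmonds' problem on symbolic determinants (Theorem~\ref{thm:edm}).

The tools are set up in the next section. For background on canonical forms, see \cite{ER,Rez}.

\section{Tangent spaces and unique products}

We denote by $m_i$ the exponent of $x_i$ in a monomial $m$, put $m!=m_1!\cdots m_n!$, and write forms as $f=\sum_m c_m\, m/m!$. Let $M_A$ be the matrix with rows indexed by $A$ and columns by $D$, whose entry in row $a$ and column $r=x_j/x_i$ is
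$$
\begin{cases}
a_i\,c_{ar} & \text{if $ar$ is a monomial outside $A$,}\\
0 & \text{otherwise.}
\end{cases}
$$
We regard the $c_m$ as indeterminates. Ranks and linear relations are taken over the field of rational functions in them. We start with the classical principle of Lasker and Wakeford, in the matrix form used by Fan and Losonczy.

\begin{theorem}[\cite{Wak,FanLos}]\label{thm:LW}
The set $A$ is removable if and only if the rows of $M_A$ are linearly independent.
\end{theorem}

We recall the argument, since we shall need its notation. An $n\times n$ matrix $X$ acts on $V$ by
$$Xf=\sum_{i,j}X_{ij}\,x_i\frac{\partial f}{\partial x_j}.$$
For $f\in W$, let $T_f$ be the span of $W$ and of all the forms $Xf$. Diagonal matrices preserve $W$, and for $i\ne j$ the coefficient of $a/a!$ in $x_i\,\partial f/\partial x_j$ is the entry displayed above. Thus $T_f/W$ is the column space of the numerical matrix $M_A(f)$. The differential at $(h,f)$ of the map
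$$\Psi:GL_n(\mathbb{C})\times W\rightarrow V,\qquad \Psi(h,f)=hf,$$
has image $hT_f$. The theorem follows, because $\Psi$ is dominant if and only if its differential is surjective at some point.

\medskip

Let $S(A)$ be the set of those $a\in A$ whose row occurs with nonzero coefficient in some linear relation among the rows of $M_A$. Thus $A$ is removable if and only if $S(A)$ is empty. Our key tool is the following property of $S(A)$. Its proof uses the idea behind Terracini's lemma, namely that the image of the differential is constant along a general fibre.

\begin{proposition}\label{prop:key}
Let $S=S(A)$, and let $R\subset D$ be the support of a linear relation among the columns of $M_A$. If a monomial $m$ has exactly one factorization $m=ar$ with $a\in S$ and $r\in R$, then $m\in S$.
\end{proposition}
\begin{proof}
Let $W^\circ\subset W$ be the dense open set on which no nonzero minor of $M_A$ vanishes. For $f\in W^\circ$, the linear forms on $V$ vanishing on $T_f$ are the forms $g=\sum_{a\in A}g_ac_a$, where $(g_a)$ is a relation among the rows of $M_A(f)$. All these relations are supported in $S$, and a general one has support exactly $S$. In particular,
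\begin{equation}\label{eq:T}
m\in T_f\quad\text{for all $f\in W^\circ$ and all monomials $m\notin S$ of degree $d$.}
\end{equation}

Fix $f\in W^\circ$ at which the nonzero coefficients of the given column relation are defined and nonzero. Let $X_{ij}$ be the value at $f$ of the coefficient of the column $x_j/x_i$, and put $X_{ii}=0$. Then $Xf\in W$, and $(X,-Xf)$ lies in the kernel of the differential of $\Psi$ at $(1,f)$.

The map $\Psi$ has constant rank on $GL_n(\mathbb{C})\times W^\circ$. By the constant rank theorem, it is linear in suitable local analytic coordinates. Hence there is an analytic curve $(h(s),f(s))$ in $GL_n(\mathbb{C})\times W^\circ$, passing through $(1,f)$ at $s=0$ with $h'(0)=X$, along which both $\Psi$ and the image of its differential are constant. This gives
$$h(s)\,T_{f(s)}=T_f.$$

Let $m\notin S$ be a monomial of degree $d$. By (\ref{eq:T}) we have $m\in T_{f(s)}$, and so $h(s)m\in T_f$ for all small $s$. Differentiating, we get $Xm\in T_f$. Now take $g$ vanishing on $T_f$ and with support $S$. Then
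$$0=g(Xm/m!)=\sum a_i\,g_a\,X_{ij},$$
where the sum runs over all $a\in S$ and $x_j/x_i\in R$ such that $ax_j/x_i=m$. Every term of this sum is nonzero, so there cannot be exactly one.
\end{proof}

\medskip

Two monomials of degree $d$ are \textit{close} if their greatest common divisor has degree at least $d-2$. In particular, $a$ and $b$ are close whenever $ar=b$ or $ar=br'$ with $r,r'\in D$. The \textit{clusters} of $A$ are the connected components of the graph on $A$ in which close monomials are joined. Each cluster $Q$ can be written
$$Q=\gcd(Q)\cdot P.$$
We call $P$ the \textit{shape} of $Q$, and we call the set of variables dividing $\gcd(Q)$ its \textit{anchor}. The common degree of the monomials in $P$ satisfies
\begin{equation}\label{eq:deg}
\deg P\le 2(|P|-1).
\end{equation}
Indeed, list $Q$ so that each monomial after the first is close to an earlier one. Each new monomial then lowers the degree of the greatest common divisor by at most $2$.

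To apply Proposition~\ref{prop:key}, we produce a unique product by means of a total order, as is done for acyclic matchings in \cite{AFKL,Los}.

\begin{corollary}\label{cor:anchor}
Suppose that $x_i$ belongs to the anchor of a cluster $Q$ which meets $S(A)$. Then no linear relation among the columns of $M_A$ involves a column $x_j/x_i$.
\end{corollary}
\begin{proof}
Let $S=S(A)$ and let $R$ be the support of a column relation. Assume that the set $R_0$ of elements of $R$ with denominator $x_i$ is nonempty. Let $S_0$ consist of the elements of $Q\cap S$ in which $x_i$ has the least exponent. This exponent is positive. Let $a\in S_0$ and $r\in R_0$ be lexicographically largest, and put $m=ar$. Then $m$ is a monomial close to $a$ with $m_i<a_i$, so $m\notin S$.

Suppose that $m=a'r'$ with $a'\in S$ and $r'\in R$. Then $a'$ is close to $a$, so $a'\in Q\cap S$ and $a'_i\ge a_i=m_i+1$. This forces $r'\in R_0$ and $a'\in S_0$. By maximality, $a'=a$ and $r'=r$. This contradicts Proposition~\ref{prop:key}.
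\end{proof}

\medskip

We shall also need three elementary facts. The second is a form of the acyclic matching argument of \cite{FanLos}.

\begin{lemma}\label{lem:easy}
Let $A$ be a set of monomials of the same degree.
\begin{enumerate}
\item[(i)] If $\varphi$ is a matching of $A$, then any three or fewer columns of $M_A$ indexed by elements of $\varphi(A)$ are independent.
\item[(ii)] Let $N$ be a square submatrix of $M_A$. If deleting all rows and columns of $N$ in which a given $c_m$ occurs leaves a nonsingular or empty matrix, then $N$ is nonsingular.
\item[(iii)] If $m$ is a monomial, then the columns $x_j/x_i$ with $x_i\nmid m$ are the same in $M_A$ and in $M_{mA}$, after renaming each $c_b$ as $c_{mb}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the minor formed by these columns and the rows matched with them. Nonzero entries are positive multiples of indeterminates, so the term given by $\varphi$ can only cancel against terms of opposite sign. In size at most $3$, such a term differs from it by a transposition. But $\{ar,br'\}=\{ar',br\}$ is impossible when $a\ne b$ and $r\ne r'$.

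(ii) The indeterminate $c_m$ occurs at most once in each row and each column. If it occurs $k$ times in $N$, then the coefficient of $c_m^k$ in $\det N$ is a nonzero multiple of the remaining minor.

(iii) This is immediate from the definition of $M_A$.
\end{proof}

\section{Results and proofs\label{secM}}

We begin with the general criterion. Let $H$ be a set of variables, and let $P_1,\dots,P_k$ be the shapes of those clusters of $A$ whose anchor is contained in $H$. Stack the matrices $M_{P_1},\dots,M_{P_k}$, using separate indeterminates for each, and delete the $(n-1)|H|$ columns with denominator in $H$. Call the result $N_H$, and put
$$\delta_A(H)=|P_1|+\dots+|P_k|-\operatorname{rank}N_H.$$
This number depends only on the \textit{type} of $A$, by which we mean the multiset of the pairs (shape, anchor) of its clusters. It involves neither $d$ nor the sizes of the positive exponents in the monomials $\gcd(Q)$.

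\begin{theorem}\label{thm:main}
Let $A$ be any set of monomials of degree $d$ in $n$ variables. Then $A$ is removable if and only if
\begin{equation}\label{eq:hall}
\delta_A(H)\le (n-1)\,|H|
\end{equation}
for all subsets $H\subset\{x_1,\dots,x_n\}$.
\end{theorem}
\begin{proof}
The row of $a$ in $M_A$ depends only on the cluster of $a$, and rows from different clusters have no indeterminate in common. Together with Lemma~\ref{lem:easy}(iii), this identifies $N_H$ with a submatrix of $M_A$. Its rows are those of the clusters with anchor contained in $H$, and its columns are those with denominator outside $H$.

Assume first that $A$ is removable. Then any set of rows of $M_A$ is independent, and deleting $(n-1)|H|$ columns lowers its rank by at most $(n-1)|H|$. This gives (\ref{eq:hall}).

\smallskip

Assume now that $A$ is not removable. Let $A'$ be the union of the clusters which meet $S(A)$, and let $H$ be the union of their anchors. The matrix $M_{A'}$ consists of the rows of $M_A$ indexed by $A'$, so $S(A')=S(A)\neq\emptyset$. By Corollary~\ref{cor:anchor} applied to $A'$, no relation among the columns of $M_{A'}$ involves a column with denominator in $H$. Deleting these columns therefore lowers the rank by exactly $(n-1)|H|$. The row relations of the resulting matrix form a space of dimension
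$$|A'|-\operatorname{rank}M_{A'}+(n-1)|H|>(n-1)|H|.$$
This matrix consists of some of the rows of $N_H$. Hence $\delta_A(H)>(n-1)|H|$.
\end{proof}

\begin{corollary}\label{cor:finite}
For each $n$ there is a finite, effectively computable list $\mathcal{L}_n$ such that a set of monomials in $n$ variables, of any common degree, is removable if and only if its type belongs to $\mathcal{L}_n$.
\end{corollary}
\begin{proof}
A removable set has at most $n(n-1)$ elements. There are finitely many multisets of pairs $(P,K)$ with $\sum|P|\le n(n-1)$, where $P$ is a nonempty set of monomials satisfying (\ref{eq:deg}) and $K$ is a set of variables. Let $\mathcal{L}_n$ consist of those which satisfy the inequalities (\ref{eq:hall}).
\end{proof}

\medskip

For a large class of sets, the criterion is a mere count. Theorem~\ref{thm:FL} is a special case of the next statement.

\begin{corollary}\label{cor:count}
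Suppose that any two close monomials of $A$ involve the same variables, as happens for instance if no exponent equals $1$ or $2$. Then $A$ is removable if and only if, for every set $H$ of variables, at most $(n-1)|H|$ elements of $A$ are monomials in the variables of $H$.
\end{corollary}
\begin{proof}
The anchor of a cluster is the set of variables occurring in any one of its monomials. So $N_H$ is a zero matrix, with one row for each element of $A$ which is a monomial in the variables of $H$.
\end{proof}

\begin{corollary}\label{cor:mult}
If $A$ is removable, then so is $mA$ for every monomial $m$.
\end{corollary}
\begin{proof}
Multiplication by $m$ maps clusters to clusters, preserves their shapes and can only enlarge their anchors. Hence $\delta_{mA}(H)\le\delta_A(H)$ for all $H$.
\end{proof}

\bigskip

Next we ask when the existence of a matching is sufficient. Classical geometry already gives an exception for quadrics. If $n=5$, the six quadratic monomials in $x_1,x_2,x_3$ have a matching, but they are not removable, since a smooth quadric threefold contains no plane. In large degree, the exact boundary is as follows.

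\begin{theorem}\label{thm:match}
Let $d\ge11$. The removable sets of degree $d$ in $n$ variables coincide with the sets having a matching if and only if $n\le3$. In fact, for all $n\ge4$ and $d\ge5$, some set of $n(n-1)$ monomials has a matching and is not removable.
\end{theorem}
\begin{proof}
We first construct the examples. For $n=4$ and $d=5$, call the variables $x,y,u,v$. The following tables give a set $A$ of twelve monomials and a matching of it.
$$
\begin{array}{c|cccccc}
a & xu^4 & yu^4 & xyu^3 & xyu^2v & xu^2v^2 & yu^2v^2\\
\varphi(a) & u/x & v/y & v/x & u/y & u/v & v/u\\
a\varphi(a) & u^5 & u^4v & yu^3v & xu^3v & xu^3v & yuv^3
\end{array}
$$
$$
\begin{array}{c|cccccc}
a & xuv^3 & yv^4 & u^3v^2 & u^2v^3 & uv^4 & v^5\\
\varphi(a) & y/x & x/y & y/v & y/u & x/u & x/v\\
a\varphi(a) & yuv^3 & xv^4 & yu^3v & yuv^3 & xv^4 & xv^4
\end{array}
$$
In the four columns $u/x$, $v/x$, $u/y$, $v/y$, the last eight rows of $M_A$ vanish, and the first four are
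$$
\begin{pmatrix} p&q&0&0\\ 0&0&p&q\\ 0&r&0&s\\ r&0&s&0\end{pmatrix},
\qquad (p,q,r,s)=(c_{u^5},\,c_{u^4v},\,c_{yu^3v},\,c_{xu^3v}).
$$
These columns satisfy the relation with coefficients $(qs,-ps,-qr,pr)$. Hence the square matrix $M_A$ is singular, and $A$ is not removable. For $d>5$, take $u^{d-5}A$. The matching carries over, and so does the relation, by Lemma~\ref{lem:easy}(iii).

To pass from $n$ to $n+1$ variables, let $w$ be the new variable. For each old variable $t$, add the monomial $w^{d-1}t$ and match it with $w/t$. Add also $n$ monomials $w^2m$, where $m$ has degree $d-2$ in the old variables other than $x,y$. There are at least $\binom n3\ge n$ to choose from. Match these with the $n$ ratios $t/w$ in any way. The new products have degree $d$ or $1$ in $w$, so we obtain a matching of a set of $(n+1)n$ monomials. In our four columns the old rows are unchanged and the new rows vanish, so the relation persists.

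\smallskip

Now let $n\le3$ and $d\ge11$, and suppose that $A$ has a matching $\varphi$ but is not removable. The square submatrix of $M_A$ on the columns $\varphi(A)$ is singular, so there is a column relation with nonempty support $R\subset\varphi(A)$. By Lemma~\ref{lem:easy}(i) we have $|R|\ge4$, and so $n=3$.

Call the variables $x,y,z$ and put $S=S(A)$. Since $|A|\le6$, all shapes have degree at most $10$ by (\ref{eq:deg}). So every cluster has a nonempty anchor, and we may assume that $z$ lies in the anchor of a cluster meeting $S$. Corollary~\ref{cor:anchor} then gives
$$R=\{y/x,\ x/y,\ z/x,\ z/y\}.$$
Since $R$ is the support of a relation,
\begin{equation}\label{eq:one}
\text{no row of $M_A$ has exactly one nonzero entry in the columns $R$.}
\end{equation}

Write $(i,j)$ for $x^iy^jz^{d-i-j}$, and call $i+j$ its \textit{level}. We claim that $A$ contains no entire level $k\ge1$. Suppose it does. Applying (\ref{eq:one}) successively to the rows $(k,0),(k-1,1),\dots,(1,k-1)$, we find that $(k-1,0),(k-2,1),\dots,(0,k-1)$ belong to $A$. So $A$ contains level $k-1$, and by descent it contains levels $1$ and $0$. But these three monomials can only be matched with $x/z$ or $y/z$. This proves the claim.

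No row of $M_A$ is zero, so $|S|\ge2$. Let $k$ be the least positive level meeting $S$. Suppose first that $k=1$ and $z^d\in A$. By (\ref{eq:one}), $A$ contains $(1,0)$ if and only if it contains $(0,1)$. Then $A$ contains level $1$, against the claim.

In all other cases, $S$ does not meet level $k-1$. A monomial $m$ of level $k-1$ can then factor as $ar$, with $a\in S$ and $r\in R$, only for $a=mx/z$ or $a=my/z$. By Proposition~\ref{prop:key}, $S$ contains both of these or neither. Since this holds for all such $m$, the whole level $k$ lies in $S$. This again contradicts the claim, and completes the proof.
\end{proof}

\medskip

We have not checked whether matchings suffice for the finitely many ternary sets of degree at most $10$. Theorem~\ref{thm:main} has no such restriction on the degree.

\bigskip

Finally, we fix the degree and let the number of variables grow. Quadrics are easy. For $d=2$, the set $A$ is removable if and only if $W$ contains a nondegenerate form. In the determinant of a generic symmetric matrix, permutations giving the same monomial have the same cycle type, hence the same sign. So the condition is that $x_ix_{\sigma(i)}\notin A$ for some permutation $\sigma$ and all $i$, and this can be tested in polynomial time.

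\textit{Edmonds' problem} \cite{Edm} asks whether a given square matrix, whose entries are integral linear forms in commuting indeterminates, has nonzero determinant. No deterministic polynomial-time algorithm for it is known; see \cite{KI} for the connection with circuit lower bounds.

\begin{theorem}\label{thm:edm}
Fix $d\ge3$. Deciding whether a given set of monomials of degree $d$ in $x_1,\dots,x_n$ is removable is equivalent to Edmonds' problem under deterministic polynomial-time many-one reductions. This remains true for sets of exactly $n(n-1)$ monomials.
\end{theorem}
\begin{proof}
One reduction comes from Theorem~\ref{thm:LW}: we may assume $|A|\le n(n-1)$, and we complete $M_A$ to a square matrix by rows of new indeterminates.

For the other, let $L$ be an instance of Edmonds' problem, viewed as a square homogeneous linear system. We transform it in three steps, each taking polynomial time and each preserving both singularity and nonsingularity.

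\smallskip

\textit{Step 1: a normal form.} We begin with a standard simplification, as in \cite{Val}. A new unknown $\eta$ may be introduced together with an equation $\eta+\xi=0$, $\eta+t\xi=0$ or $\eta+\xi+\xi'=0$, where $t$ is an indeterminate. This allows us to negate, copy, add and multiply by indeterminates. Using binary expansions, we can thus compute the left side of each original equation, and then require it to vanish. All coefficients are now $0$, $1$ or indeterminates. By homogeneity of the determinant, we may replace $1$ by a new indeterminate. So we may assume that each nonzero entry of $L$, in position $p=(i,j)$, is an indeterminate $t_{\lambda(p)}$, with $\lambda(p)\ge1$.

Let $s_{\tau,\kappa}$ be independent indeterminates. Consider the square system with three equations
\begin{gather*}
s_{0,1}\,\xi_j+s_{0,2}\,\eta_p=0,\qquad
s_{\lambda(p),2}\,\eta_p+s_{\lambda(p),1}\,\zeta_p=0,\\
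s_{0,1}\,\zeta_p+s_{0,p}\,\omega_p=0
\end{gather*}
for each such position $p=(i,j)$, and one equation $\sum_p s_{0,p}\,\omega_p=0$ for each row of $L$, the sum running over the nonzero positions of that row. The three equations give
$$s_{0,p}\,\omega_p=-\frac{s_{0,1}^2}{s_{0,2}}\cdot\frac{s_{\lambda(p),2}}{s_{\lambda(p),1}}\,\xi_j.$$
So the system is equivalent to $L$, with $t_\lambda=s_{\lambda,2}/s_{\lambda,1}$. After renaming its unknowns as $\xi_u$ with $u\in U$, it has the form
\begin{equation}\label{eq:col}
\sum_{u\in U_e}s_{\tau(e),\kappa(u)}\,\xi_u=0\qquad(e\in E),
\end{equation}
where $|E|=|U|$ and $\kappa$ is injective on each $U_e\subset U$. Indeed, we give $\xi_j,\eta_p,\zeta_p,\omega_p$ the labels $\kappa=1,2,1,p$ respectively.

\smallskip

\textit{Step 2: quadratic monomials.} Introduce three sets of distinct variables
$$I=\{x_u\}\cup\{x_e\},\quad J=\{y_*\}\cup\{y_e\}\cup\{y_\kappa\},\quad K=\{z_e\}\cup\{z_\tau\}\cup\{z_y\}.$$
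Here $u\in U$, $e\in E$, $y\in J$, and $\kappa,\tau$ run over the labels in (\ref{eq:col}). Attach to each $v\in I\cup K$ a subset $J(v)\subset J$ as follows:
\begin{gather*}
J(x_u)=\{y_{\kappa(u)}\},\qquad J(x_e)=\{y_e\},\qquad J(z_e)=\{y_*,y_e\},\\
J(z_\tau)=\{\text{all } y_\kappa\},\qquad J(z_y)=\{y\}.
\end{gather*}
Take unknowns $X(x,y)$ for $(x,y)\in I\times J$, and independent indeterminates $\gamma(v,y)$. For $x\in I$ and $v\in I\cup K$, put
$$\langle x,v\rangle=\sum_{y\in J(v)}\gamma(v,y)\,X(x,y).$$
To a monomial $xz$ with $x\in I$ and $z\in K$, associate the equation $\langle x,z\rangle=0$. To a monomial $xx'$ with distinct $x,x'\in I$, associate the equation $\langle x,x'\rangle+\langle x',x\rangle=0$.

Call a pair in $I\times J$ \textit{used} if it is $(x_u,y_*)$ with $u\in U$, or if it is $(x_u,y_e)$ or $(x_e,y_{\kappa(u)})$ with $u\in U_e$. Let $\Gamma$ consist of the monomials
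$$xz_y\ \ ((x,y)\text{ unused}),\qquad x_uz_e,\ x_ux_e\ \ (u\in U_e),\qquad x_ez_{\tau(e)}\ \ (e\in E).$$
There are $|U|+2\sum_e|U_e|$ used pairs, so $|\Gamma|=|I||J|$. The system associated with $\Gamma$ is therefore square.

The equations of the monomials $xz_y$ say that $X$ vanishes on the unused pairs. Put $\xi_u=X(x_u,y_*)/\gamma(x_u,y_{\kappa(u)})$. The equations of $x_uz_e$ and $x_ux_e$ determine $X(x_u,y_e)$ and $X(x_e,y_{\kappa(u)})$ in terms of $\xi_u$, and give
$$X(x_e,y_{\kappa(u)})=\theta_e\,\xi_u,\qquad \theta_e=\frac{\gamma(x_e,y_e)\,\gamma(z_e,y_*)}{\gamma(z_e,y_e)}.$$
The equation of $x_ez_{\tau(e)}$ then reads
$$\theta_e\sum_{u\in U_e}\gamma(z_{\tau(e)},y_{\kappa(u)})\,\xi_u=0.$$
Thus the system associated with $\Gamma$ is equivalent to (\ref{eq:col}).

\smallskip

\textit{Step 3: cubic monomials.} Let $Z$ consist of the monomials $vy$ with $v\in I\cup K$ and $y\in J\setminus J(v)$, and of the monomials $yy'$ with distinct $y,y'\in J$. Add a variable $w$, a variable $w_q$ for each $q\in Z$, and four variables $\alpha_x,\beta_x,\alpha'_x,\beta'_x$ for each $x\in I$. Let $n$ be the total number of variables, and put
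$$R=\{y/x\mid x\in I,\ y\in J\}.$$
For each $r=v'/v\in D\setminus R$, define
$$
a(r)=\begin{cases}
wq & \text{if } r=w_q/w \text{ with } q\in Z,\\
v\,\alpha_x\beta_x & \text{if } v'=x\in I \text{ and } v\notin\{\alpha_x,\beta_x\},\\
v\,\alpha'_x\beta'_x & \text{if } v'=x\in I \text{ and } v\in\{\alpha_x,\beta_x\},\\
v\,v'^2 & \text{otherwise.}
\end{cases}
$$
These monomials are pairwise distinct and lie outside $w\Gamma$. Note that those of the first three kinds are squarefree. Let $F$ be the set of all $a(r)$, and let $A=w\Gamma\cup F$. Then $|A|=n(n-1)$. We examine three blocks of $M_A$.

First, for $v\in I\cup K$ and $y\in J$, we have $wvy\notin A$ if and only if $y\in J(v)$. So the block $w\Gamma\times R$ is the matrix of the system of Step 2, with $\gamma(v,y)=c_{wvy}$.

Second, the block $F\times R$ is zero. Indeed, an element of $F$ divisible by some $x\in I$ has the form $x\nu$, where $\nu$ is $wy'$ with $y'\in J$, or $\alpha_{x'}\beta_{x'}$ with $x'\in I$, or $v'^2$ with $v'\notin I\cup J$. In each case $y\nu\in F$ for all $y\in J$. (For $\nu=wy$, we have $y\nu=a(y/w)$.)

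Third, the block $F\times(D\setminus R)$ is nonsingular. To see this, apply Lemma~\ref{lem:easy}(ii) repeatedly, using in this order the monomials
$$v'^3\ \ (v'\notin I),\qquad x\alpha_x\beta_x\ \ (x\in I),\qquad x\alpha'_x\beta'_x\ \ (x\in I),\qquad w_q\,q\ \ (q\in Z).$$
None of them lies in $A$. An indeterminate $c_m$ can occur in the column $v'/v$ only if $v'$ divides $m$, and then only in the row $mv/v'$. So the cubes delete exactly the rows and columns of the fourth kind, including the rows $\alpha_x^2\beta_x$ and $\alpha_x\beta_x^2$. In what is left, the monomials $x\alpha_x\beta_x$ delete exactly the rows and columns of the second kind. The monomials $x\alpha'_x\beta'_x$ then delete those of the third kind, and the monomials $w_q\,q$ those of the first. Nothing remains, so the block is nonsingular.

It follows that $A$ is removable if and only if $\det L\ne0$. This settles the case $d=3$. For $d>3$, take $w^{d-3}A$. If $\det L\ne0$, this set is removable by Corollary~\ref{cor:mult}. If $\det L=0$, the columns $R$ of $M_A$ are dependent. By Lemma~\ref{lem:easy}(iii), they remain dependent in the square matrix $M_{w^{d-3}A}$, and so $w^{d-3}A$ is not removable.
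\end{proof}

\end{document}
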